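\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\begin{abstract}\noindent
Let $k$ be a field of characteristic zero. By a theorem of Haiman, the ideal of the big diagonal in $(\IA^2)^n$ is generated by alternating polynomials. We show that the corresponding statement for $(\IA^d)^n$ is false when $d \geq 48$ and $n \geq 156$. The counterexample is a product of thirteen determinants. When $d,n \geq 156$, we show moreover that the isospectral principal component of the Hilbert scheme of points is not normal. The proofs treat the ideals as Schur functors and evaluate them on an odd vector space.
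\end{abstract}

\title[The ideal of the big diagonal]{The ideal of the big diagonal is not generated\\by alternating polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero. We are interested in the polynomial functions of $n$ points $x_1,\dotsc,x_n \in \IA^d$ which vanish as soon as two of the points coincide. They form the ideal of the \emph{big diagonal},
\[I = \bigcap_{i<i'} I_{ii'} \subseteq k[x_{ij} : 1 \leq i \leq n,\ 1 \leq j \leq d], \qquad I_{ii'} = \langle x_{ij}-x_{i'j} : 1 \leq j \leq d \rangle.\]
The obvious elements of $I$ are the polynomials which are \emph{alternating} under permutations of the points. Let $J \subseteq I$ be the ideal which they generate. For $d=1$ both ideals are generated by the Vandermonde determinant. For $d=2$ the equality $I=J$ is a deep theorem of Haiman \cite[Corollary 3.8.3]{H01}, obtained in the course of his proof of the $n!$ conjecture. Whether it extends to $d \geq 3$ is a problem which goes back to the same work; see \cite[Section 5.2]{H01} and \cite{H04}. Our main result is that it does not.

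\begin{thmx}
If $d \geq 48$ and $n \geq 156$, then $I \neq J$. In particular, the ideal generated by the alternating polynomials is not radical.
\end{thmx}

The counterexample is explicit. The projective plane over $\IF_3$ has $13$ points and $13$ lines, and each point lies on $4$ lines. Take $n=156$ vectors in $\IA^{48}$ and assign $12$ of them to each line. For a point $p$ of the plane, let $\Delta_p$ be the determinant of the $48$ vectors assigned to the lines through $p$. Since any two lines meet, the product
\[g = \prod_p \Delta_p\]
lies in $I$. We will prove that $g \notin J$. Not even the symmetrization of $g$ lies in $J$.

The ideal $J$ has a geometric meaning. Its blow-up $\XX_n(\IA^d)$ is the \emph{isospectral principal component}: the closure in $\Hilb^n(\IA^d) \times (\IA^d)^n$ of the pairs formed by a reduced subscheme and an ordering of its points \cite[Proposition 3.4.2 and Section 5.2]{H01}. Its quotient by the symmetric group is the principal component of the Hilbert scheme; see also \cite{ES14,RS10}. Haiman proved that $\XX_n(\IA^2)$ is normal and Cohen--Macaulay. In \cite[Section 5.2]{H01} he conjectured that $\XX_n(\IA^d)$ is Cohen--Macaulay and arithmetically normal for all $d$, the latter meaning that the powers of $J$ are integrally closed. The Cohen--Macaulay part was disproved by Lee \cite{L10}, who showed that it fails for the principal component of $\Hilb^9(\IA^8)$. This does not decide normality or the equality $I=J$, and we know of no earlier counterexample to either. Our second result disproves the normality part.

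\begin{thmx}
For all $d$ and $n$, the ideal $I$ is the integral closure of $J$. If $d,n \geq 156$, then no power $J^m$ with $m \geq 1$ is integrally closed, and $\XX_n(\IA^d)$ is not normal.
\end{thmx}

For $d=2$, Haiman's theorem says more precisely that $J^m=I^m=\bigcap_{i<i'} I_{ii'}^m$ for all $m$. The second of these equalities also fails in higher dimension, for a much more elementary reason; see Theorem \ref{symbolic}.

Our method comes from Brandenburg's study of operations on modules \cite{B18}, which builds on Macdonald's linearization of polynomial functors \cite{M80}. In characteristic zero, an operation which commutes with base change is determined by its multilinear parts, and these are representations of symmetric groups. As Brandenburg points out, such an operation may therefore be carried out in other tensor categories as well. We regard $I$ and $J$ as operations on the space $k^d$ of coordinates and carry them out in super vector spaces. On an odd space the polynomial ring becomes an exterior algebra $\Lambda$. There, symmetric elements of $I$ arise from even elements $X \in \Lambda$ with $X^2=0$, whereas symmetric elements of $J$ arise from products of two odd elements. So we are led to ask whether every even element of square zero is a limit of such products. This is a question about a finite-dimensional variety, and the $4$-form whose monomials are the lines of the plane answers it in the negative.

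The exchange of even and odd variables is a classical device. It rests on the work of Sergeev \cite{S84} and of Berele and Regev \cite{BR87}, and it underlies Kemer's Grassmann envelopes \cite{K91} and the transpose of a twisted commutative algebra \cite{SS12}. Closer to our subject, Gandini \cite{G19} applied it to ideals of subspace arrangements, and Lentfer \cite{L25} to diagonal coinvariants. What we add is the obstruction of Section \ref{sec:odd} and the example which violates it.

We do not claim that the numbers $48$ and $156$ are optimal. In particular, we do not decide whether $I=J$ for $3 \leq d \leq 47$. Neither do we decide whether the principal component itself, as opposed to its isospectral cover, is normal.

\section*{Organization of the paper}

Section \ref{sec:schur} describes the ideals as Schur functors and derives a criterion, stated in an exterior algebra, for a product of determinants to lie outside $J^m$. Section \ref{sec:odd} establishes an equation satisfied by products of odd elements. In Section \ref{sec:ex} we combine the two and obtain the counterexample. Section \ref{sec:int} treats integral closure and normality. Symbolic powers are discussed in Section \ref{sec:app}.

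\section{Diagonal ideals as Schur functors} \label{sec:schur}

All vector spaces denoted by $U$ or $W$ are finite-dimensional. We fix $n \geq 1$. Two kinds of symmetric groups will occur: $\Sigma_n$ permutes the points, and $\Sigma_r$ permutes the arguments of a multilinear expression.

\begin{defi}
For a vector space $W$ we put
\[P(W) = \Sym(W)^{\otimes n} = \Sym(k^n \otimes W).\]
We write $y^{(i)}$ for the copy of $y \in \Sym(W)$ in the $i$-th factor. An element $a \in P(W)$ is \emph{alternating} if $\sigma(a)=\sgn(\sigma)a$ for all $\sigma \in \Sigma_n$. Let $J(W)$ be the ideal generated by the alternating elements. Let $I(W)$ be the intersection of the kernels of the maps $P(W) \to \Sym(W)^{\otimes (n-1)}$ which multiply two of the factors. Then $I$ and the powers $J^m$ are subfunctors of $P$.
\end{defi}

For $W=k^d$ with basis $e_1,\dotsc,e_d$ we put $x_{ij}=e_j^{(i)}$ and recover the ideals of the introduction. The alternating elements are spanned by the determinants $\det(y_j^{(i)})$, where $y_1,\dotsc,y_n$ are monomials.

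\begin{ex} \label{blocks}
For a subset $B \subseteq \{1,\dotsc,n\}$ with at most $d$ elements, let
\[\Delta_B = \det(x_{ij})_{i \in B,\ 1 \leq j \leq |B|}.\]
It lies in $I_{ii'}$ for all distinct $i,i' \in B$. Hence $\Delta_{B_1} \cdots \Delta_{B_s} \in I$ if every pair of indices is contained in one of the sets $B_c$.
\end{ex}

\begin{defi}
Let $Z_r$ be a vector space with basis $z_1,\dotsc,z_r$, whose members we call \emph{letters}. Let $P_r \subseteq P(Z_r)$ be the subspace of elements of degree one in each letter. It has the basis $z_1^{(i_1)} \cdots z_r^{(i_r)}$, so that $P_r \cong (k^n)^{\otimes r}$. We regard it as a right $k[\Sigma_r]$-module; this action commutes with that of $\Sigma_n$. The \emph{linearization} in degree $r$ of a subfunctor $G \subseteq P$ is the submodule $G_r = G(Z_r) \cap P_r$.
\end{defi}

The following is the case of the classification in \cite{M80,B18} which we need. We recall the short proof.

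\begin{lemma} \label{lin}
Substitution of vectors for letters defines an isomorphism
\[\bigoplus_{r \geq 0} P_r \otimes_{k[\Sigma_r]} W^{\otimes r} \longrightarrow P(W).\]
For every subfunctor $G \subseteq P$, it identifies $\bigoplus_r G_r \otimes_{k[\Sigma_r]} W^{\otimes r}$ with $G(W)$.
\end{lemma}

\begin{proof}
The $r$-th summand is the space of coinvariants of $(k^n \otimes W)^{\otimes r}$, which is $\Sym^r(k^n \otimes W)$. By functoriality, $G_r \otimes W^{\otimes r}$ is mapped into $G(W)$. For the converse, note that $G(W)$ is stable under the diagonal torus of a basis $e_1,\dotsc,e_d$. So it suffices to consider $f \in G(W)$ which is homogeneous of degree $r_j$ in $e_j$ for each $j$. Put $r=\sum_j r_j$, divide the letters into groups of sizes $r_j$, and map $e_j$ to the sum of the $j$-th group. The multilinear component of the image of $f$ lies in $G_r$. Replacing each letter of the $j$-th group by $e_j$ turns it into $r_1! \cdots r_d! \, f$.
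\end{proof}

We now substitute odd vectors for the letters.

\begin{defi}
For a vector space $U$ let $Q(U) = \Lambda(k^n \otimes U)$. This is the graded tensor product of $n$ copies of $\Lambda(U)$, and again $y^{(i)}$ denotes the $i$-th copy of $y \in \Lambda(U)$. The group $\Sigma_n$ acts by algebra automorphisms which permute the upper indices. Let $\JJ \subseteq Q(U)$ be the ideal generated by the alternating elements. For $t \in P_r$ and $v_1,\dotsc,v_r \in U$ we define $t[v_1,\dotsc,v_r] \in Q(U)$ by linear extension of the rule
\[z_1^{(i_1)} \cdots z_r^{(i_r)} \longmapsto v_1^{(i_1)} \cdots v_r^{(i_r)}.\]
This yields an isomorphism
\begin{equation} \label{oddiso}
(P_r \otimes \sgn) \otimes_{k[\Sigma_r]} U^{\otimes r} \longrightarrow \Lambda^r(k^n \otimes U),
\end{equation}
which is equivariant for $\Sigma_n \times \GL(U)$.
\end{defi}

\begin{lemma} \label{oddJ}
If $t \in (J^m)_r$, then $t[v_1,\dotsc,v_r] \in \JJ^m$.
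\end{lemma}

\begin{proof}
The space of alternating elements of $P(Z_r)$ is graded by the degrees in the letters. Thus $t$ is a sum of products $h a_1 \cdots a_m$, where the $a_j$ are alternating and the $m+1$ factors are multilinear in disjoint sets of letters. On such a product the substitution is multiplicative up to sign. It commutes with $\Sigma_n$, so the images of the $a_j$ are alternating.
\end{proof}

The next result takes us back from odd to even variables, with control over their number.

\begin{thm} \label{transfer}
Let $B_1,\dotsc,B_s$ be non-empty subsets of $\{1,\dotsc,n\}$, of sizes $b_1 \geq \dots \geq b_s$. Let $d \geq b_1$ and $m \geq 1$. Let $U$ have the basis $u_1,\dotsc,u_s$. Assume that there is a $\Sigma_n$-invariant linear form $\ell : Q(U) \to k$ with the following properties.
\begin{enumerate}
\item It vanishes on a monomial unless, for every $c$, the monomial has degree $b_c$ in $u_c^{(1)},\dotsc,u_c^{(n)}$.
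\item It is invariant under the substitutions $u_c \mapsto u_c + a u_{c'}$, where $c<c'$ and $a \in k$.
\item It vanishes on $\JJ^m$.
\item It does not vanish on the monomial $\prod_c \prod_{i \in B_c} u_c^{(i)}$.
\end{enumerate}
Then $\sum_{\sigma \in \Sigma_n} \sigma(\Delta_{B_1} \cdots \Delta_{B_s}) \notin J(k^d)^m$.
\end{thm}

\begin{proof}
Let $\lambda$ be the Young diagram with column lengths $b_1,\dotsc,b_s$, and let $r$ be its size. We label the letters by its boxes: $z_{jc}$ belongs to row $j$ and column $c$. Consider
\[t = \sum_{\sigma \in \Sigma_n} \sigma \Bigl( \prod_{c=1}^{s} \det\bigl(z_{jc}^{(i)}\bigr)_{i \in B_c,\ 1 \leq j \leq b_c} \Bigr) \in P_r.\]
The column group of $\lambda$ acts on $t$ by the sign. The even substitution $z_{jc} \mapsto e_j$ turns $t$ into the polynomial in the statement. The odd substitution $z_{jc} \mapsto u_c$ turns the $c$-th determinant into $\pm b_c! \prod_{i \in B_c} u_c^{(i)}$. By (4) and the invariance under $\Sigma_n$, the form $\ell$ is therefore non-zero on the odd substitution of $t$.

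Put $M = P_r/(J^m)_r$. Let $M=\bigoplus_\mu M_\mu$ be its isotypic decomposition for $\Sigma_r$, and let $t_\mu$ be the components of the class of $t$. By (3), Lemma \ref{oddJ} and \eqref{oddiso}, the form $\ell$ descends to
\[\bigoplus_\mu \, (M_\mu \otimes \sgn) \otimes_{k[\Sigma_r]} U^{\otimes r}.\]
By Schur--Weyl duality, the summand for $\mu$ is a sum of irreducible $\GL(U)$-modules whose highest weight is the conjugate partition $\mu'$. The substitutions in (2) generate the lower unitriangular group. The coinvariants of an irreducible module under this group have the highest weight of the module. So (1) and (2) force $\ell$ to vanish on all summands except the one with $\mu'=(b_1,\dotsc,b_s)$, which is $\mu=\lambda$. We conclude that $t_\lambda \neq 0$.

Suppose now that the even substitution of $t$ lies in $J(k^d)^m$. By Lemma \ref{lin}, the class of $t \otimes w$ in $M \otimes_{k[\Sigma_r]} (k^d)^{\otimes r}$ is zero, where $w$ has the factor $e_j$ at each box of row $j$. The orbit of $w$ spans a direct summand of $(k^d)^{\otimes r}$, namely the permutation module on the cosets of the row group. Hence the row symmetrizer annihilates the class of $t$, and therefore $t_\lambda$. But in the irreducible module belonging to $\lambda$, the vectors on which the column group acts by the sign form a line. The row symmetrizer is non-zero on this line, because the Young symmetrizer acts non-trivially \cite[Lecture 4]{FH91}. It follows that $t_\lambda=0$, a contradiction.
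\end{proof}

\section{Products of odd elements} \label{sec:odd}

In this section $R=R_0 \oplus R_1$ denotes a supercommutative $k$-algebra. Tensor products of superalgebras are formed with the sign rule. Let $U_0$ be a vector space with basis $\theta_1,\dotsc,\theta_{13}$.

\begin{defi}
Write $X \in R_0 \otimes \Lambda^4(U_0)$ as
\[X=\sum_{a<b<c<e} X_{abce}\,\theta_a\theta_b\theta_c\theta_e,\]
and extend the coefficients to an alternating tensor. We define
\[D(X) = \det\bigl(X_{abce}\bigr)_{a<b,\ c<e} \in R_0.\]
This is the determinant of the $78 \times 78$ matrix of the bilinear form which $X$ induces on $\Lambda^2(U_0^*)$, an alternating analogue of Sylvester's catalecticant. It is homogeneous of degree $78$. For $\gamma \in \GL(U_0)$ we have
\begin{equation} \label{semi}
D(\gamma X) = \det(\Lambda^2\gamma)^2 D(X) = \det(\gamma)^{24} D(X).
\end{equation}
\end{defi}

\begin{ex} \label{plane}
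Identify $\{1,\dotsc,13\}$ with the projective plane over $\IF_3$. For a line $L$ let $\theta_L \in \Lambda^4(U_0)$ be the product of the four corresponding basis vectors, in increasing order. Consider $X=\sum_L c_L \theta_L$. A pair of points lies on exactly one line $L$. So its row in the matrix has a single entry which can be non-zero, namely $\pm c_L$ in the column of the complementary pair in $L$. Each line contains six pairs, and we obtain
\[D\Bigl(\sum_L c_L \theta_L\Bigr) = \pm \prod_L c_L^6.\]
On the other hand, $X^2=0$ because any two lines meet.
\end{ex}

\begin{lemma} \label{two}
Let $\psi,\chi \in R \otimes \Lambda(U_0)$ be odd, and let $X$ be the component of $\psi\chi$ in $R_0 \otimes \Lambda^4(U_0)$. Then $D(X)^2=0$.
\end{lemma}

\begin{proof}
It suffices to treat the universal case, in which the coefficients of $\psi$ and $\chi$ freely generate $R$. Then $R$ is the tensor product of a polynomial ring and an exterior algebra. We may enlarge $R$ by replacing the polynomial ring with its field of fractions $K$.

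Let $\psi_j,\chi_j$ be the components in $R \otimes \Lambda^j(U_0)$. Their coefficients are even for odd $j$ and odd for even $j$. The vectors $\psi_1,\chi_1 \in K \otimes U_0$ are linearly independent. By \eqref{semi} we may change the basis over $K$ and assume that $\psi_1=\theta_1$ and $\chi_1=\theta_2$. Then
\[X = \psi_0\chi_4 + \theta_1\chi_3 + \psi_2\chi_2 + \psi_3\theta_2 + \psi_4\chi_0.\]
Let $\nn \subseteq R$ be the ideal generated by $\psi_0$, $\chi_0$ and the coefficients of $\theta_a\theta_b$ in $\psi_2$ for $3 \leq a<b \leq 13$. These are $2+55=57$ odd elements, so $\nn^{58}=0$. The formula for $X$ shows that $X_{abce} \in \nn$ whenever $a,b,c,e \geq 3$.

Thus the matrix defining $D(X)$ has a $55 \times 55$ block with entries in $\nn$, and only $23$ columns lie outside this block. Every term of the determinant therefore contains at least $55-23=32$ entries of the block. Hence $D(X) \in \nn^{32}$ and $D(X)^2 \in \nn^{64}=0$.
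\end{proof}

For the higher powers of $J$ we need products with more factors.

\begin{defi}
For $m \geq 0$ let $U_m$ be the vector space with the ordered basis
\[\eta_1,\dotsc,\eta_m,\theta_1,\dotsc,\theta_{13}.\]
Let $\pi_m : \Lambda(U_m) \to \Lambda^4(U_0)$ be the linear map which sends $\eta_1 \cdots \eta_m X$ to $X$ for $X \in \Lambda^4(U_0)$, and sends all other monomials to zero. We extend it to $R \otimes \Lambda(U_m)$ by $\pi_m(r \otimes y)=r \otimes \pi_m(y)$. It takes elements of parity $m$ to $R_0 \otimes \Lambda^4(U_0)$.
\end{defi}

\begin{thm} \label{many}
For all odd elements $\psi_1,\dotsc,\psi_{m+2} \in R \otimes \Lambda(U_m)$ we have
\[D\bigl(\pi_m(\psi_1 \cdots \psi_{m+2})\bigr)^2=0.\]
\end{thm}

\begin{proof}
We use induction on $m$, for all $R$ at once. The case $m=0$ is Lemma \ref{two}. Let $m \geq 1$. As before, we pass to the universal case and invert the non-zero polynomials in the even coefficients. Write $\psi_s=\alpha_s+\eta_1\beta_s$, where $\alpha_s$ is odd, $\beta_s$ is even, and neither involves $\eta_1$. The element $\beta_1$ is the sum of an even generator and a nilpotent element, so it is invertible. For $s \geq 2$ put
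\[\psi'_s = \psi_s - \beta_1^{-1}\beta_s\psi_1 = \alpha_s-\beta_1^{-1}\beta_s\alpha_1.\]
These elements are odd and do not involve $\eta_1$. Since $\psi_1^2=0$, we have
\[\psi_1 \cdots \psi_{m+2} = \alpha_1\psi'_2 \cdots \psi'_{m+2} + \eta_1 (\beta_1\psi'_2)\psi'_3 \cdots \psi'_{m+2}.\]
The first term is annihilated by $\pi_m$. The second is $\eta_1$ times a product of $m+1$ odd elements in the variables $\eta_2,\dotsc,\eta_m,\theta_1,\dotsc,\theta_{13}$. The induction hypothesis applies to this product.
\end{proof}

\begin{rem}
There is also a dimension count, in the spirit of Iarrobino \cite{I72}, which shows that elements of square zero need not be limits of products. Over a field, the degree $4$ component of a product of two odd elements lies in an ideal generated by two linear forms. In $\Lambda^4(k^8)$, the elements with this property form a closed subvariety of dimension at most $55+12=67$. The elements of square zero form a quadric of dimension $69$. We will not use this. The advantage of $D$ is that it is an explicit equation, and that its square still vanishes in the presence of odd coefficients.
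\end{rem}

\section{The counterexample} \label{sec:ex}

In this section $n=156$. We fix a map $i \mapsto L(i)$ from $\{1,\dotsc,n\}$ to the set of lines of the plane which takes each value $12$ times. For a point $p$, the set $B_p=\{i : p \in L(i)\}$ has $48$ elements. For $d \geq 48$ we put
\[g = \prod_{p=1}^{13} \Delta_{B_p}, \qquad f = \sum_{\sigma \in \Sigma_n} \sigma(g).\]
By Example \ref{blocks}, both polynomials lie in $I$. For $d \geq 156$ we also have the alternating polynomial $\Delta=\Delta_{\{1,\dotsc,n\}}$.

\begin{defi}
Let $\Phi$ be the symmetric $n$-linear form on $\Lambda^4(U_0)$ with $\Phi(X,\dotsc,X)=D(X)^2$. For even $m \geq 0$ we define $\ell_m : Q(U_m) \to k$ by
\[\ell_m\bigl(y_1^{(1)} \cdots y_n^{(n)}\bigr) = \Phi\bigl(\pi_m(y_1),\dotsc,\pi_m(y_n)\bigr).\]
Since $m$ is even, $\pi_m$ vanishes on odd elements. Therefore no signs arise when the factors are permuted, and $\ell_m$ is $\Sigma_n$-invariant.
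\end{defi}

\begin{lemma} \label{kills}
For even $m$, the form $\ell_m$ vanishes on $\JJ^{m+1}$.
\end{lemma}

\begin{proof}
The ideal $\JJ^{m+1}$ is spanned by the products $h a_1 \cdots a_{m+1}$ with alternating $a_s$. Since $\ell_m$ is invariant and $m+1$ is odd, its value does not change if we replace $h$ by $\frac{1}{n!}\sum_\sigma \sgn(\sigma)\sigma(h)$. So we have to show that $\ell_m$ vanishes on a product $a_1 \cdots a_{m+2}$ of alternating elements. We may assume that
\[a_s = \sum_{\sigma \in \Sigma_n} \sgn(\sigma)\, y_{s1}^{(\sigma(1))} \cdots y_{sn}^{(\sigma(n))}\]
with homogeneous $y_{sj} \in \Lambda(U_m)$.

Let $R$ be the free supercommutative algebra on generators $r_{sj}$, where the parity of $r_{sj}$ is opposite to that of $y_{sj}$. Then $\psi_s=\sum_j r_{sj}y_{sj}$ is odd. In $R \otimes Q(U_m)$, the part of $\psi_s^{(1)} \cdots \psi_s^{(n)}$ which is multilinear in $r_{s1},\dotsc,r_{sn}$ is
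\[\sum_{\sigma \in \Sigma_n} \sgn(\sigma)\, \bigl(r_{s1}y_{s1}^{(\sigma(1))}\bigr) \cdots \bigl(r_{sn}y_{sn}^{(\sigma(n))}\bigr) = \pm\, r_{s1} \cdots r_{sn}\, a_s,\]
because the bracketed factors anticommute. Put $Y=\psi_1 \cdots \psi_{m+2}$. It follows that $a_1 \cdots a_{m+2}$ is, up to sign, the coefficient of $\prod_{s,j} r_{sj}$ in
\[\prod_{s=1}^{m+2} \psi_s^{(1)} \cdots \psi_s^{(n)} = \pm\, Y^{(1)} \cdots Y^{(n)}.\]
The $R$-linear extension of $\ell_m$ sends $Y^{(1)} \cdots Y^{(n)}$ to $D(\pi_m(Y))^2$, which is zero by Theorem \ref{many}. Taking the coefficient of $\prod_{s,j} r_{sj}$ gives the claim.
\end{proof}

\begin{thm} \label{main}
Let $n=156$.
\begin{enumerate}
\item If $d \geq 48$, then $f \notin J$, and hence $g \notin J$.
\item If $d \geq 156$, then $f\Delta^m \notin J^{m+1}$ for every $m \geq 0$.
\end{enumerate}
\end{thm}

\begin{proof}
If $f\Delta^m \in J^{m+1}$, then $f\Delta^{m+1} \in J^{m+2}$. So in (2) we may assume that $m$ is even. We treat both parts together, the first being the case $m=0$. We apply Theorem \ref{transfer} to the power $J^{m+1}$, the form $\ell_m$ and the sequence of subsets which consists of $m$ copies of $\{1,\dotsc,n\}$ followed by $B_1,\dotsc,B_{13}$. Let us check its four assumptions.

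The form $\ell_m$ vanishes on a monomial unless each $\eta_c$ occurs in all $n$ factors. By \eqref{semi}, applied to diagonal matrices, each $\theta_p$ has to occur $48$ times. This is assumption (1).

The substitutions $\eta_c \mapsto \eta_c+a\eta_{c'}$ and $\eta_c \mapsto \eta_c+a\theta_p$ do not change $\pi_m$. Indeed, they add to a monomial only terms in which $\eta_c$ is missing. The substitutions $\theta_p \mapsto \theta_p+a\theta_{p'}$ commute with $\pi_m$, and they preserve $D$ by \eqref{semi}. This is assumption (2). Assumption (3) is Lemma \ref{kills}.

The monomial in assumption (4) is
\[\pm \prod_{i=1}^{n} \bigl(\eta_1 \cdots \eta_m \theta_{L(i)}\bigr)^{(i)}.\]
The value of $\ell_m$ on it is $\pm\Phi(\theta_{L(1)},\dotsc,\theta_{L(n)})$. Up to sign and a multinomial coefficient, this is the coefficient of $\prod_L c_L^{12}$ in $D(\sum_L c_L\theta_L)^2$. By Example \ref{plane}, that coefficient is $1$.

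Hence the symmetrization of $g\Delta^m$ does not lie in $J^{m+1}$. Since $m$ is even, this symmetrization is $f\Delta^m$. Finally, $J$ is stable under $\Sigma_n$, so $f \notin J$ implies $g \notin J$.
\end{proof}

We extend the result to more points by placing the additional ones away from the origin. We write $I_N$ and $J_N$ for the ideals belonging to $N$ points.

\begin{cor} \label{allN}
Let $N \geq 156$. If $d \geq 48$, then $I_N \neq J_N$. If $d \geq 156$, there are $f_N \in I_N$ and $\Delta_N \in J_N$ such that $f_N\Delta_N^m \notin J_N^{m+1}$ for every $m \geq 0$.
\end{cor}

\begin{proof}
Let $N>n=156$, and choose distinct non-zero $c_{n+1},\dotsc,c_N \in k$. Let $\varepsilon$ be the homomorphism which substitutes $(c_i,0,\dotsc,0)$ for $x_i$ when $i>n$. An alternating polynomial remains alternating in the first $n$ points, so $\varepsilon(J_N) \subseteq J_n$. Put
\[f_N = f \cdot \prod_{i<i',\ i'>n} (x_{i1}-x_{i'1}) \in I_N.\]
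Then $\varepsilon(f_N)$ is $f$ times a polynomial with non-zero constant term.

For $d \geq 156$ let $q=\prod_{i>n}(e_1-c_i) \in \Sym(k^d)$. Let $\Delta_N=\det(y_j^{(i)})$, where $y_1,\dotsc,y_N$ is the sequence
\[e_1q,\ \dotsc,\ e_nq,\ 1,\ e_1,\ \dotsc,\ e_1^{N-n-1}.\]
After applying $\varepsilon$, the matrix is block triangular. Thus $\varepsilon(\Delta_N)$ is $\Delta$ times a polynomial with non-zero constant term.

If $f_N\Delta_N^m \in J_N^{m+1}$, we get $u f\Delta^m \in J_n^{m+1}$ for some $u$ with $u(0) \neq 0$. The ideal $J_n^{m+1}$ and the polynomial $f\Delta^m$ are homogeneous, so the component of lowest degree gives $f\Delta^m \in J_n^{m+1}$. This contradicts Theorem \ref{main}. For $m=0$ the argument does not involve $\Delta_N$ and only needs $d \geq 48$.
\end{proof}

\section{Integral closure and normality} \label{sec:int}

We return to arbitrary $n$ and $d$. The following elementary result is what connects the equality $I=J$ with normality.

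\begin{thm} \label{closure}
The ideal $I$ is the integral closure of $J$.
\end{thm}

\begin{proof}
Since $I$ is radical and contains $J$, it contains the integral closure. For the converse we use the valuative criterion \cite[Section 6.8]{HS06}. Let $V$ be a discrete valuation ring containing $k$, with valuation $v$ and uniformizer $\tau$. Let $p=(p_1,\dotsc,p_n)$ be a sequence of distinct points of $V^d$. It suffices to show that
\[v(h(p)) \geq \delta_n := \min \{v(a(p)) : a \in J_n\} \quad \text{for all } h \in I_n.\]

Let $E_n \subseteq V^n$ be the image of the map $V[e_1,\dotsc,e_d] \to V^n$ which evaluates at the $p_i$. It has rank $n$, because the points are distinct. It is spanned by the values of the monomials, and the maximal minors of this spanning set are the values of the generators $\det(y_j^{(i)})$ of $J_n$. Therefore $\delta_n$ is the length of $V^n/E_n$. Let $\cc \subseteq V$ be the ideal of values at $p_n$ of the polynomials over $V$ which vanish at $p_1,\dotsc,p_{n-1}$. Projection to the first $n-1$ coordinates gives an exact sequence
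\[0 \to V/\cc \to V^n/E_n \to V^{n-1}/E_{n-1} \to 0,\]
so $\delta_n=\delta_{n-1}+v(\cc)$.

We now use induction on $n$, starting from $\delta_1=0$. Write $h \in I_n$ as
\[h=\sum_\alpha h_\alpha(x_1,\dotsc,x_{n-1})\,x_n^\alpha.\]
Each $h_\alpha$ lies in $I_{n-1}$. By induction, the polynomial $\tau^{-\delta_{n-1}} h(p_1,\dotsc,p_{n-1},x_n)$ in the variables $x_n$ has coefficients in $V$. It vanishes at $p_1,\dotsc,p_{n-1}$, so its value at $p_n$ lies in $\cc$. Hence $v(h(p)) \geq \delta_{n-1}+v(\cc)=\delta_n$.
\end{proof}

\begin{cor} \label{notclosed}
If $d \geq 48$ and $n \geq 156$, then $J$ is neither radical nor integrally closed. If $d,n \geq 156$, then for every $m \geq 1$ the ideal $J^m$ is different from $I^m$ and is not integrally closed.
\end{cor}

\begin{proof}
The first statement follows from Corollary \ref{allN} and Theorem \ref{closure}. For the second, the element $f_n\Delta_n^{m-1}$ of Corollary \ref{allN} lies in $IJ^{m-1}$. So it belongs to $I^m$ and is integral over $J^m$, but it does not belong to $J^m$.
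\end{proof}

\begin{thm} \label{nonnormal}
If $d,n \geq 156$, then the blow-up $\XX_n(\IA^d)$ of $J$ is not normal.
\end{thm}

\begin{proof}
Let $f_n$ and $\Delta_n$ be as in Corollary \ref{allN}. The affine chart of the blow-up belonging to $\Delta_n$ has the coordinate ring
\[S = \bigcup_{m \geq 0} \Delta_n^{-m}J^m,\]
an increasing union inside the field of rational functions. By Theorem \ref{closure} there is an equation $f_n^r+a_1f_n^{r-1}+\dots+a_r=0$ with $a_j \in J^j$. Dividing by $\Delta_n^r$, we see that $f_n/\Delta_n$ is integral over $S$. If it belonged to $S$, we would have $f_n\Delta_n^m \in J^{m+1}$ for some $m$, which is not the case.
\end{proof}

Corollary \ref{notclosed} and Theorems \ref{closure} and \ref{nonnormal} prove the two theorems of the introduction. Since $f$ is symmetric, there is also a consequence for the symmetric product. The products of two alternating polynomials span an ideal of the ring of symmetric polynomials. This is the \emph{ideal of norms}, whose blow-up is the principal component of the Hilbert scheme \cite{ES14,RS10}.

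\begin{cor}
If $n=156$ and $d \geq 48$, then the ideal of norms is not radical.
\end{cor}

\begin{proof}
Averaging over $\Sigma_n$ shows that the ideal of norms consists of the symmetric elements of $J$. It contains a power of $f$ by Theorem \ref{closure}, but not $f$ itself by Theorem \ref{main}.
\end{proof}

\section{Appendix on symbolic powers} \label{sec:app}

The $m$-th symbolic power of $I$ is $I^{(m)}=\bigcap_{i<i'} I_{ii'}^m$. For $d \leq 2$ it equals $I^m$ \cite[Corollary 3.8.3]{H01}. In higher dimension, a count of parameters separates the two ideals. This argument is independent of Sections \ref{sec:schur}--\ref{sec:ex}. It needs a large $m$ and says nothing about the equality $I=J$.

\begin{thm} \label{symbolic}
Let $d=48$ and $n=\binom{54}{6}$. Then $I^{(m)} \neq I^m$ for all sufficiently large $m$.
\end{thm}

\begin{proof}
There are exactly $n$ monomials of degree at most $6$ in $48$ variables, and their average degree is $6 \cdot 48/49>5.87$. A non-zero generator $\det(y_j^{(i)})$ of $J$ involves $n$ distinct monomials, so its degree exceeds $5.87\,n$. The order of vanishing at the origin is a valuation. By Theorem \ref{closure}, every element of $I$ therefore has order greater than $5.87\,n$, and every element of $I^m$ has order greater than $5.87\,nm$.

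It remains to find a non-zero element of $I^{(m)}$ of degree at most $T=\lfloor 5.8\,nm \rfloor$. The polynomials of degree at most $T$ form a space of dimension $\binom{T+nd}{nd}$. Taking the differences $x_{ij}-x_{i'j}$ as $d$ of the coordinates, we see that membership in $I_{ii'}^m$ imposes at most
\[\binom{m-1+d}{d}\binom{T+(n-1)d}{(n-1)d}\]
linear conditions. We have
\[\binom{T+nd}{nd} \Big/ \binom{T+(n-1)d}{(n-1)d} = \prod_{j=(n-1)d+1}^{nd} \frac{T+j}{j} \geq \Bigl(\frac{T}{nd}\Bigr)^d.\]
So it is enough that $(T/nd)^d>\binom{n}{2}\binom{m-1+d}{d}$. For large $m$ this follows from
\[\Bigl(\frac{5.8}{d}\Bigr)^d d! \;\geq\; \Bigl(\frac{5.8}{e}\Bigr)^{48} > 2.1^{48} > 10^{15} > \binom{n}{2},\]
where the last inequality holds because $n<3 \cdot 10^7$.
\end{proof}

\end{document}
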